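\documentclass[prb,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of Binding at a Coulomb--Repulsive Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Gridnev's theorem on bound states at threshold: if the lowest threshold of an $N$--particle system is formed by two clusters whose net charges have the same sign, then eigenfunctions approaching it do not spread, and the threshold is an eigenvalue at the critical parameter. Masses, spins and statistics are arbitrary, and singular short--range forces are allowed. The proof consists of testing the Schr\"odinger equation with a piecewise linear function of the distance between two clusters. It uses no Green's functions, no partition of unity and no HVZ theorem, and it gives a quantitative bound on the tails of the eigenfunctions.
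\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In Ref.~\onlinecite{hos} the two--electron ion with a fixed nucleus was shown to keep its ground state at the critical nuclear charge. Gridnev \cite{gridnev} extended this to general $N$--particle systems whose lowest threshold corresponds to two Coulomb--repelling clusters. His proof combines pointwise bounds on two--particle Green's functions, a double IMS partition of unity, the HVZ theorem, the Cwikel--Lieb--Rozenblum bound and several criteria for non--spreading sequences.

For atoms, simpler arguments based on energy estimates are known. Frank, Lieb and Seiringer \cite{fls} observed that a repulsion of order $1/L$ outweighs a localization error of order $1/L^2$. Bellazzini, Frank, Lieb and Seiringer \cite{bfls} applied this to many electrons around a fixed nucleus, using a partition of unity, an operator inequality and a calculus lemma. Hundertmark, Jex and Lange \cite{hjl1,hjl2} obtained existence from weighted estimates of Agmon type \cite{agmon}, after dividing configuration space into regions. These are the works closest to ours. They treat atomic potentials, so they do not yield the general theorem of Ref.~\onlinecite{gridnev}. On the other hand, Refs.~\onlinecite{bfls,hjl2} allow several electrons to leave at once, which that theorem does not. For a fixed $N$--body Hamiltonian, Skibsted and Wang \cite{sw} analyze two--cluster thresholds by a Grushin reduction.

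We prove the general theorem, and the argument is shorter than the atomic proofs of Refs.~\onlinecite{bfls,hjl2}. We take the comparison of $1/L$ with $1/L^2$ from Ref.~\onlinecite{fls}, and the passage from a weighted energy identity to compactness from Refs.~\onlinecite{agmon,hjl1}. Separating clusters geometrically and using the spectral gap above their ground states are classical devices \cite{simon,vz,sigal}; the gap is also used at threshold in Refs.~\onlinecite{gridnev,goto}. The simplification comes from two choices. First, our cutoff depends only on the shortest distance between the two clusters of a given partition. Each partition can then be treated on its own, and decompositions into three or more clusters never appear. Second, we turn the spectral gap into a multiplication operator that penalizes large clusters. The comparison with the Coulomb energy then becomes a pointwise inequality.

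Sec.~\ref{sec:2} contains the assumptions, the theorem and a geometric lemma. The energy estimate is proved in Sec.~\ref{sec:3} and the theorem in Sec.~\ref{sec:4}. In Sec.~\ref{sec:5} the same estimate gives a uniform stretched exponential fall off.

\section{Formulation of the Main Theorem}\label{sec:2}

Take $N\geq 3$ particles with masses $m_i$ and positions $r_i\in\mathbb{R}^3$, and put $\hbar=1$. The space $X=\{x=(r_1,\ldots,r_N)\,|\,\sum_i m_ir_i=0\}\cong\mathbb{R}^{3N-3}$ carries the norm $|x|^2=\sum_i 2m_i|r_i|^2$, so that the kinetic energy is $H_0=-\Delta$. On $L^2(X;\mathbb{C}^{n_s})$, where $\mathbb{C}^{n_s}$ is the spin space, let
\begin{equation}
H(\lambda)=H_0+V(\lambda),\qquad
V(\lambda)=\sum_{i<j}\Bigl[U_{ij}(\lambda;r_i-r_j)+\frac{q_i(\lambda)q_j(\lambda)}{|r_i-r_j|}\Bigr],
\end{equation}
with real, spin--independent potentials. Let $\mathcal{P}$ project onto the functions with the correct symmetry under exchange of identical bosons and of identical fermions. We put $E_{thr}(\lambda)=\inf\sigma_{ess}(H(\lambda)\mathcal{P})$.

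The index $a=1,\ldots,2^{N-1}-1$ runs over the partitions into two non--empty clusters. We write $x^a$ for the collection of Jacobi vectors internal to the clusters, $|x^a|$ for the sum of their lengths, and $R_a$ for the vector joining the two centers of mass. Let $\sum'$ denote the sum over pairs $i<j$ lying in different clusters. Then
\begin{equation}\label{split}
H(\lambda)=H^a_{thr}(\lambda)+T_a+{\sum}'U_{ij}+I^c_a,\qquad
T_a=-\frac{\Delta_{R_a}}{2\mu_a},\qquad I^c_a={\sum}'\frac{q_iq_j}{|r_i-r_j|}.
\end{equation}
Here $\mu_a$ is the reduced mass, and the internal Hamiltonian $H^a_{thr}(\lambda)$ acts only on $x^a$. The product of the net charges is $Q^a(\lambda)=\sum' q_iq_j$. The projection $\mathcal{P}^a$ imposes the correct symmetry inside each cluster. It acts only on $x^a$ and the spins, and $\mathcal{P}^a\mathcal{P}=\mathcal{P}$.

Let $\lambda_n\to\lambda_{cr}$ and $\Lambda=\{\lambda_{cr},\lambda_1,\lambda_2,\ldots\}$. The following assumptions are those of Ref.~\onlinecite{gridnev}. All constants in them are independent of $\lambda\in\Lambda$.

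\begin{itemize}
\item[R1] There are normalized $\psi_n=\mathcal{P}\psi_n\in D(H_0)$ with $H(\lambda_n)\psi_n=E(\lambda_n)\psi_n$ and $E(\lambda_n)<E_{thr}(\lambda_n)$. Both $E(\lambda_n)$ and $E_{thr}(\lambda_n)$ tend to $E_{thr}(\lambda_{cr})$.

\item[R2] One has $|q_iq_j|\leq q_0$ and $|U_{ij}(\lambda;y)|\leq \max(1,|y|)^{-\delta}\,W(y)$. Here $\delta\in(3/2,2)$, and $W\geq0$ is the sum of an $L^2(\mathbb{R}^3)$ function and a bounded function vanishing at infinity. Moreover, $\|[V(\lambda_n)-V(\lambda_{cr})]\varphi\|\to0$ for every $\varphi\in C_0^\infty$.

\item[R3] There are $\epsilon>0$ and $\mathfrak{N}\geq 1$ with the following property. For $a\leq\mathfrak{N}$, the restriction of $H^a_{thr}(\lambda)$ to $\operatorname{Ran}\mathcal{P}^a$ has spectral infimum $E_{thr}(\lambda)$ and no essential spectrum below $E_{thr}(\lambda)+2\epsilon$. For $a>\mathfrak{N}$, this restriction is bounded below by $E_{thr}(\lambda)+\epsilon$.

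\item[R4] For $a\leq\mathfrak{N}$, let $P^a_{thr}(\lambda)$ be the spectral projection of that restriction for the interval $[E_{thr}(\lambda),E_{thr}(\lambda)+\epsilon]$. Then $\|e^{\beta|x^a|}P^a_{thr}(\lambda)\|\leq A$ with some $A,\beta>0$.
\end{itemize}

A sequence $f_n$ is said to spread if there is $c>0$ such that $\limsup_n\|\chi_{\{|x|>\rho\}}f_n\|>c$ for all $\rho>0$, where $\chi_S$ is the characteristic function of the set $S$. Below, $C$ denotes positive constants that are independent of $\lambda$, $n$, $a$ and of the lengths $L$, $\rho$.

\begin{theorem}\label{th:main}
Assume R1--R4, and let $Q^a(\lambda)\geq Q_0>0$ for all $a\leq\mathfrak{N}$ and $\lambda\in\Lambda$. Then
\begin{equation}\label{tail}
\sup_n\int_{|x|>\rho}|\psi_n|^2\,dx\leq \frac{C}{\rho}\qquad(\rho>0),
\end{equation}
so neither $\psi_n$ nor any of its spin components spreads. A subsequence of $\psi_n$ converges in norm to some $\psi_{cr}\in D(H_0)$, which satisfies $\|\psi_{cr}\|=1$, $\mathcal{P}\psi_{cr}=\psi_{cr}$ and $H(\lambda_{cr})\psi_{cr}=E_{thr}(\lambda_{cr})\psi_{cr}$.
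\end{theorem}

This is Theorem~1 of Ref.~\onlinecite{gridnev}, with the rate (\ref{tail}) added. The proof is given in Sec.~\ref{sec:4}. Apart from the spectral theorem, it relies on three textbook facts \cite{reed,liebloss}, in which $\mathcal{H}^k$ denotes the Sobolev space.
\begin{itemize}
\item[(a)] If $w\in L^2(\mathbb{R}^3)+L^\infty(\mathbb{R}^3)$ and $\theta>0$, then $\int|w||u|^2\leq\theta\|\nabla u\|^2+C_\theta\|u\|^2$ for all $u\in\mathcal{H}^1(\mathbb{R}^3)$. The same constant serves for all translates and reflections of $w$.
\item[(b)] (Kato) For pair potentials in $L^2+L^\infty$, the operator $H(\lambda)$ is self--adjoint on $D(H_0)=\mathcal{H}^2$, and $C_0^\infty$ is a core.
\item[(c)] (Rellich) A sequence bounded in $\mathcal{H}^1$ has a subsequence converging in $L^2$ on every ball.
\end{itemize}
Expressions $(g,Hg)$ with $g\in\mathcal{H}^1$ are understood as quadratic forms.

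Our only localization variable is the distance between the clusters,
\begin{equation}
d_a(x)=\min\{|r_i-r_j| : i,j\text{ lie in different clusters of }a\}.
\end{equation}
It is invariant under permutations inside each cluster. We need the following familiar properties (cf. Ref.~\onlinecite{simon}).

\begin{lemma}\label{lem:geo}
There is $K>0$, depending only on $N$ and the masses, such that
\begin{itemize}
\item[(i)] $d_a$ is Lipschitz and $|\nabla d_a|\leq K$ almost everywhere;
\item[(ii)] $d_a\leq|r_i-r_j|\leq d_a+K|x^a|$ whenever $i,j$ lie in different clusters;
\item[(iii)] $|x|\leq K\max_a d_a(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
A minimum of finitely many Lipschitz functions is Lipschitz, which gives (i). Differences of positions within one cluster are linear functions of $x^a$, so (ii) follows by comparing $i,j$ with a minimizing pair through the triangle inequality. For (iii), let $D=\max_{i,j}|r_i-r_j|>0$ and project all particles onto the line through a pair at distance $D$. Two consecutive projections are at least $D/(N-1)$ apart. The particles on the two sides of this gap form a partition with $d_a\geq D/(N-1)$. Finally, $|r_i|\leq D$ for all $i$, because the center of mass is at the origin.
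\end{proof}

\section{Lower Bound on the Energy of Two Separated Clusters}\label{sec:3}

Suppose two clusters are a distance of order $L$ apart. If both are small, they repel like point charges. If one is large, it is internally excited. In either case the energy exceeds the threshold by at least a multiple of $1/L$.

\begin{lemma}\label{lem:barrier}
Under the assumptions of Theorem~\ref{th:main} there is $L_0\geq1$ such that
\begin{equation}\label{barrier}
\bigl(g,[H(\lambda)-E_{thr}(\lambda)]g\bigr)\geq\frac{Q_0}{5L}\,\|g\|^2
\end{equation}
for all $L\geq L_0$, all $\lambda\in\Lambda$, all $a$, and all $g=\mathcal{P}^ag\in\mathcal{H}^1$ vanishing outside the shell $\{L\leq d_a\leq4L\}$.
\end{lemma}

\begin{proof}
Let $\|g\|=1$ and $L\geq 1$. We suppress $\lambda$ and estimate the terms of (\ref{split}) in turn. Put $\chi=\chi_{\{|x^a|>\sqrt L\}}$ if $a\leq\mathfrak{N}$, and $\chi\equiv1$ if $a>\mathfrak{N}$.

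\emph{Internal energy.} We claim that
\begin{equation}\label{internal}
\bigl(g,[H^a_{thr}-E_{thr}]g\bigr)\geq\frac{\epsilon}{2}\|\chi g\|^2-\epsilon A^2e^{-2\beta\sqrt L}.
\end{equation}
For $a>\mathfrak{N}$ this follows directly from R3. For $a\leq\mathfrak{N}$ write $P=P^a_{thr}$. By R3 and the spectral theorem, applied at fixed $R_a$, the left side is at least $\epsilon\|(1-P)g\|^2$. By R4,
\begin{equation*}
\|\chi g\|^2\leq2\|(1-P)g\|^2+2\|\chi Pg\|^2\leq 2\|(1-P)g\|^2+2A^2e^{-2\beta\sqrt L},
\end{equation*}
and (\ref{internal}) follows.

\emph{Coulomb energy.} For large $L$, at every point of the shell,
\begin{equation}\label{coulomb}
\frac{\epsilon}{2}\chi+I^c_a\geq\frac{Q_0}{4L}-\frac{N^2q_0K}{L^{3/2}}.
\end{equation}
Indeed, where $\chi=1$ the left side is at least $\epsilon/2-N^2q_0/L$, which exceeds $Q_0/(4L)$ for large $L$. Where $\chi=0$ we have $a\leq\mathfrak{N}$ and $|x^a|\leq\sqrt L$. Lemma~\ref{lem:geo}(ii) then gives $0\leq d_a^{-1}-|r_i-r_j|^{-1}\leq KL^{-3/2}$ for each pair in $\sum'$. Hence $I_a^c\geq Q^a/d_a-N^2q_0KL^{-3/2}$, and $Q^a/d_a\geq Q_0/(4L)$.

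\emph{Short--range energy.} On the shell, R2 gives $|U_{ij}|\leq L^{-\delta}W(r_i-r_j)$ for each pair in $\sum'$. For such a pair $r_i-r_j=\pm R_a+z$, where $z$ depends only on $x^a$. Apply (a) in the variable $R_a$ and integrate over $x^a$. For large $L$ this yields
\begin{equation}\label{short}
{\sum}'\bigl(g,|U_{ij}|g\bigr)\leq CL^{-\delta}\bigl[(g,T_ag)+1\bigr]\leq(g,T_ag)+CL^{-\delta}.
\end{equation}

Inserting (\ref{internal})--(\ref{short}) into (\ref{split}), we obtain
\begin{equation*}
\bigl(g,[H-E_{thr}]g\bigr)\geq\frac{Q_0}{4L}-\frac{N^2q_0K}{L^{3/2}}-\frac{C}{L^{\delta}}-\epsilon A^2e^{-2\beta\sqrt L}.
\end{equation*}
The last three terms are $o(1/L)$, uniformly in $\lambda$ and $a$. This proves (\ref{barrier}).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:4}

Let $H(\lambda)\psi=E\psi$ with $\psi=\mathcal{P}\psi$, $\lambda\in\Lambda$ and $E\leq E_{thr}(\lambda)$. For a real, bounded Lipschitz function $f$, both $f\psi$ and $f^2\psi$ lie in $\mathcal{H}^1$, and
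\begin{equation*}
|\nabla(f\psi)|^2=\operatorname{Re}\,\overline{\nabla(f^2\psi)}\cdot\nabla\psi+|\nabla f|^2|\psi|^2 .
\end{equation*}
Testing the eigenvalue equation with $f^2\psi$ therefore gives the standard identity $(f\psi,[H(\lambda)-E]f\psi)=\int|\nabla f|^2|\psi|^2$. Suppose in addition that $f$ is a function of $d_a$ vanishing outside $\{L\leq d_a\leq4L\}$, with $L\geq L_0$. Then $\mathcal{P}^af\psi=f\psi$, so Lemma~\ref{lem:barrier} and $E\leq E_{thr}(\lambda)$ give
\begin{equation}\label{key}
\frac{Q_0}{5L}\int f^2|\psi|^2\,dx\leq\int|\nabla f|^2|\psi|^2\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In (\ref{key}) take $\psi=\psi_n$, and for $f$ take the tent function
\begin{equation}\label{tent}
\tau=\max\bigl\{0,\ \min(d_a-L,\ 4L-d_a)\bigr\}.
\end{equation}
We have $|\nabla\tau|\leq K$, and $\tau\geq L$ on $\{2L\leq d_a\leq3L\}$. Hence
\begin{equation}\label{shell}
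\int_{2L\leq d_a\leq3L}|\psi_n|^2\,dx\leq\frac{5K^2}{Q_0L}\qquad(L\geq L_0).
\end{equation}
Replace $L$ by $(3/2)^kL$ and sum over $k\geq0$. This gives $\int_{d_a\geq2L}|\psi_n|^2\leq15K^2/(Q_0L)$. By Lemma~\ref{lem:geo}(iii), the finitely many sets $\{d_a\geq2L\}$ cover $\{|x|>2KL\}$. This proves (\ref{tail}) for $\rho\geq2KL_0$. For smaller $\rho$ it follows from $\|\psi_n\|=1$ after enlarging $C$.

It remains to pass to the limit. By R2 and (a), $|V(\lambda)|\leq\frac12H_0+C$ as forms. Thus $\frac12\|\nabla\psi_n\|^2\leq E(\lambda_n)+C$, and $\psi_n$ is bounded in $\mathcal{H}^1$. By (c) and (\ref{tail}), a subsequence converges in $L^2(X;\mathbb{C}^{n_s})$. Its limit $\psi_{cr}$ is normalized and satisfies $\mathcal{P}\psi_{cr}=\psi_{cr}$. For $\varphi\in C_0^\infty$ we have $H(\lambda_n)\varphi\to H(\lambda_{cr})\varphi$ by R2. Along the subsequence, therefore,
\begin{equation*}
(H(\lambda_{cr})\varphi,\psi_{cr})=\lim\,(H(\lambda_n)\varphi,\psi_n)=\lim E(\lambda_n)(\varphi,\psi_n)=E_{thr}(\lambda_{cr})(\varphi,\psi_{cr}).
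\end{equation*}
By (b), $\psi_{cr}\in D(H_0)$ and $H(\lambda_{cr})\psi_{cr}=E_{thr}(\lambda_{cr})\psi_{cr}$.
\end{proof}

\begin{remark}
The proof uses less than R1--R4. In R2 it suffices that $\delta>1$ and $W\in L^2+L^\infty$. The condition on the essential spectrum in R3 is not used. In R4 a uniform bound on $\|\,|x^a|P^a_{thr}(\lambda)\|$ is enough: if $\sqrt L$ is replaced by $L^{3/4}$ in the definition of $\chi$, the errors in (\ref{internal}) and (\ref{coulomb}) become $O(L^{-3/2})$ and $O(L^{-5/4})$, which are still $o(1/L)$.
\end{remark}

\section{Applications}\label{sec:5}

Exponentiating the tent improves (\ref{tail}) to the type of fall off known for critical atoms \cite{hos,hjl1,hjl2}. We make no attempt to reach the sharp constant found for two electrons in Ref.~\onlinecite{hjl1}.

\begin{theorem}\label{th:decay}
Under the assumptions of Theorem~\ref{th:main} there are $C,\gamma>0$ with the following property. If $\lambda\in\Lambda$ and $\psi=\mathcal{P}\psi$ is a normalized eigenfunction of $H(\lambda)$ with eigenvalue $E\leq E_{thr}(\lambda)$, then
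\begin{equation*}
\int_{|x|>\rho}|\psi|^2\,dx\leq Ce^{-\gamma\sqrt\rho}\qquad(\rho>0).
\end{equation*}
\end{theorem}

\begin{proof}
Let $L\geq L_0$, $b=(2K)^{-1}\sqrt{Q_0/5}$ and $F=e^{b\tau/\sqrt L}$, with $\tau$ from (\ref{tent}). Taking $f=F-1$ in (\ref{key}) gives $\|(F-1)\psi\|\leq\frac12\|F\psi\|$. Since $F$ is bounded and $\|\psi\|=1$, it follows that $\|F\psi\|\leq2$. Hence
\begin{equation*}
\int_{2L\leq d_a\leq3L}|\psi|^2\,dx\leq4e^{-2b\sqrt L}.
\end{equation*}
Now sum over shells and partitions as after (\ref{shell}), using $\sqrt{(3/2)^kL}\geq\sqrt L+k/5$ for $L\geq1$. The claim follows with $\gamma=2b/\sqrt{2K}$.
\end{proof}

In particular, every moment $\int|x|^p|\psi_n|^2$, $p>0$, stays bounded as the threshold is approached. In Ref.~\onlinecite{gridnev} the assumptions of Theorem~\ref{th:main} are checked for two families. One consists of three Coulomb charges on the arcs of the stability border where the decay products repel. The other consists of ions with $N_e$ fermionic electrons, a nucleus of finite mass and critical charge in $(N_e-2,N_e-1)$. Theorem~\ref{th:decay} applies to both.

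\end{document}
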